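\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\s}{\mathfrak s}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{abstract}
We give a short proof of Rabah's lower bound, involving the torsion of $H_*(L;\Z)$, for the number of points in which an unobstructed Lagrangian $L$ meets a transverse Hamiltonian image. The proof compares the two ends of one family of discs and uses no Floer complex. The integer counts it needs are constructed here, on Kuranishi charts whose boundary faces are exactly products. Unobstructedness refers to the Fukaya algebra defined by these charts.
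\end{abstract}

\title{Integral Lagrangian Intersection Bounds without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\iota:L\hookrightarrow X$ be a closed, connected, relatively-spin Lagrangian in a closed symplectic manifold $(X,\omega)$. Let $\phi$ be a Hamiltonian diffeomorphism with $\phi(L)$ transverse to $L$. If $\phi$ is $C^1$-small, Morse theory bounds $\#(L\cap\phi(L))$ from below by the total Betti number of $L$ over any field. For general $\phi$, further hypotheses are needed.

Floer \cite{Fl} proved the bound over $\F_2$ when $\pi_2(X,L)=0$. For unobstructed $L$ whose homology injects into that of $X$, Fukaya--Oh--Ohta--Ono proved it over $\mathbb Q$ \cite{FOOO1}, and over finite fields when $X$ is spherically positive \cite{FOOO2}. Rabah \cite{Ra2} removed the positivity assumption, using the integral Fukaya algebra of \cite{Ra1}. That proof constructs an $A_\infty$-bimodule, an open-closed map on Hochschild chains, a spectral sequence and a Hamiltonian invariance isomorphism. We show that the bound needs none of these.

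Recall that $L$ is \emph{unobstructed} if the Maurer--Cartan equation $\sum_k\mathfrak m_k(b,\dots,b)=0$ of its Fukaya algebra has a degree-one solution of positive valuation (see Section \ref{sec:MC}).

\begin{theorem}\label{main}
If $L$ is unobstructed over a field $\F$, then $\#(L\cap\phi(L))$ is at least the rank of the pairing
\[
Q(x,y)=\langle\iota^*(x\cup y),[L]\rangle,\qquad x,y\in H^*(X;\F).
\]
\end{theorem}

\begin{cor}[Theorems 6.9 and 6.1 of \cite{Ra2}]\label{cor}
\leavevmode
\begin{enumerate}
\item If $L$ is unobstructed over $\F_p$, then $\#(L\cap\phi(L))\ge A_p-2B_p$, where $A_p=\dim H_*(L;\F_p)$ and $B_p$ is the dimension of the kernel of $\iota_*$ on $H_*(L;\F_p)$.
\item If $L$ is unobstructed over $\Z$ and $\iota_*:H_*(L;\Z)\to H_*(X;\Z)$ is split injective, then
\[
\#(L\cap\phi(L))\ge\operatorname{rank}H_*(L;\Z)+2t_L,
\]
where $t_L$ is the least number of generators of the torsion subgroup of $H_*(L;\Z)$.
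\end{enumerate}
\end{cor}

We count discs with two interior points constrained to cycles of $X$, with the Hamiltonian switched on along a neck between the two points. For a short neck, the count is $Q$ plus positive powers of the Novikov variable. For an infinite neck, it is a product of two matrices whose inner index runs over $L\cap\phi(L)$. The bounding cochain makes the two counts agree, and we compare ranks. The neck goes back to Hofer \cite{Ho}. The two matrices are the PSS-type maps \cite{PSS} studied for monotone Lagrangians by Albers \cite{Al} and Biran--Cornea \cite{BC}. Factorization arguments also underlie the proofs of the Arnold conjecture in \cite{FW,BX2}.

Most of the paper constructs the integer counts. We follow Abouzaid--McLean--Smith \cite{AMS} in framing domains by projective curves, and use the perturbations of Fukaya--Ono \cite{FO}, Parker \cite{Par} and Bai--Xu \cite{BX1}. In \cite{BX2,Rez,Ra1,Ra2,HH}, the faces of a chart are products only up to stabilization, and smooth structures come from Lashof's theory. We avoid both complications. Framing by rational functions modulo constants makes the faces exactly products, and Whitney approximation smooths the charts.

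From the literature we take Gromov--Floer compactness, Theorems \ref{gluing}, \ref{morse} and \ref{FOP}, and the usual orientation rules. No result of \cite{Ra1,Ra2} is used.

\begin{remark}[The hypothesis]\label{caveat}
The integral Fukaya algebra depends on a choice of Morse data, charts and perturbations. Independence of these choices is announced but not proved in \cite[Remark 5.5]{Ra2}. As in that paper, we treat unobstructedness as a property of $L$, to be invoked for the choices made in the proof. The charts there also depend on $\phi$, through the two-form of \cite[Lemma 2.10]{Ra2}.

Our choices differ from those of \cite{Ra1,Ra2}, and we do not prove that a bounding cochain can be transported from one choice to another. If the hypothesis is read as referring to one fixed system of charts, our proof falls short by that statement. The issue does not arise when $L$ bounds no nonconstant stable disc, as in the two examples with torsion in \cite{Ra2}: then $b=0$ works for all choices.
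\end{remark}

\subsection{Organization}
In \textbf{Section 2} we construct the charts. In \textbf{Section 3} we attach Morse trajectories and perturb. In \textbf{Section 4} we prove Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminary Constructions}

Fix a compatible almost complex structure $J$ and a Hamiltonian $H$ generating $\phi$, with $dH_t=\omega(X_H,\cdot)$. A \emph{chord} is a trajectory $\gamma:[0,1]\to X$ of $X_H$ with endpoints on $L$. Chords are nondegenerate and correspond bijectively to the points of $L\cap\phi(L)$. Fix a smooth nondecreasing function $\rho$ with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$. We consider finite energy solutions $u:\R\times[0,1]\to X$, with boundary on $L$, of
\begin{equation}\label{floer}
\partial_su+J\bigl(\partial_tu-\chi(s)X_H(t,u)\bigr)=0.
\end{equation}

\begin{defn}[Curves]
A curve is of one of the following kinds.
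\begin{enumerate}
\item A \emph{disc} is a $J$-holomorphic disc on $L$ with a distinguished boundary point, its \emph{root}.
\item A \emph{strip} solves \eqref{floer} with $\chi=1$, and is taken modulo translation.
\item A \emph{left cap} has $\chi(s)=\rho(s)$ and a \emph{right cap} has $\chi(s)=\rho(-s)$. Each has the marked point $(0,\frac12)$.
\item A \emph{neck} of length $r\ge1$ has $\chi(s)=\rho(s)\rho(r-s)$ and the marked points $(0,\frac12)$ and $(r,\frac12)$. It is \emph{short} if $r=1$, in which case $\chi=0$.
\end{enumerate}
An end where $\chi=1$ converges to a chord. An end where $\chi=0$ is filled in by an ordinary boundary point. A curve may have further, unlabelled, boundary marked points, called \emph{inputs}.
\end{defn}

We compactify by stable sphere and disc bubbles and by breaking at chords, and still call the resulting objects curves. A neck of length $\infty$ consists of a left cap, some strips and a right cap. The domain $\Sigma$ is a tree of discs with trees of spheres attached, in which a breaking is regarded as a boundary node. The marked surface $\Sigma$ determines the components on which \eqref{floer} is imposed, their coordinates and $\chi$. An automorphism of $\Sigma$ of finite order fixes every disc component pointwise.

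The \emph{type} $\alpha$ of a curve records its kind, its limiting chords, its number of inputs and its area $\omega(u)$. The space $\M_\alpha$ of curves of type $\alpha$ is compact, and we allow it to have components of different expected dimensions. Cutting at a boundary node gives two curves. If the node lies on $L$, it becomes an input of one and the root of the other. Fix a finite set of types that is closed under cutting, and under passing from necks to short necks. The goal of this section is the following.

\begin{theorem}\label{charts}
Each $\M_\alpha$ is the zero set of a continuous section $\s$ of a smooth vector bundle $\E$ over a smooth effective orbifold with corners $\T_\alpha$. Evaluation at all the marked points is smooth, and is a submersion on every stratum. Near $\M_\alpha$, each face of $(\T_\alpha,\E,\s)$ is one of the following:
\begin{itemize}
\item the fibre product over $L$ of the charts of two pieces, at a node on $L$;
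\item the product of the charts of two pieces, at a chord;
\item the chart of a short neck.
\end{itemize}
These identifications are associative.
\end{theorem}

Here a face of the first sort includes the choice of the input at which the pieces are joined. We call a choice of data \emph{compatible} if on every face it is the product of the choices for the pieces. All choices are made by induction on the largest codimension of a corner. The earlier choices prescribe the data on the faces, consistently along corners, so only the extension to the interior needs an argument. Continuous sections extend by Tietze's theorem. Smooth sections $y$ given on the faces $\{t_i=0\}$ extend by partitions of unity and the local formula
\begin{equation}\label{ext}
\sum_{I\ne\emptyset}(-1)^{|I|+1}\,y|_{t_I=0}.
\end{equation}
Local constructions are made equivariant by averaging.

\subsection{Framing}
Put $h(\gamma)=\int_0^1H(t,\gamma(t))\,dt$ and $c_H=1+\max|H|$. A solution of \eqref{floer} with limits $\gamma_\pm$ satisfies
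\[
\int|\partial_su|^2=\omega(u)+h(\gamma_+)-h(\gamma_-)-\iint\chi'(s)H(t,u),
\]
where a missing chord contributes zero. Define
\[
\mathfrak e(u)=\omega(u)+h(\gamma_+)-h(\gamma_-)+l\,c_H,
\]
with $l=1$ on a cap component, $l=2$ on a neck component and $l=0$ otherwise. Then $\mathfrak e$ is additive over components. It is positive except on constant discs, constant spheres and stationary strips, where it vanishes. In particular,
\begin{equation}\label{area}
\omega(u)\ge-2c_H\quad\text{for every cap or neck, broken or not.}
\end{equation}

By compactness, $\mathfrak e$ takes finitely many values on the components of our curves. By rational approximation, there is a homomorphism $q$ from the group generated by these values to $\Z$ that is at least $3$ on each positive value. Let $\ell$ be an even integer divisible by the orders of all the groups $\Aut(u)$.

On the double of $\Sigma$, give a component $\Sigma_j$ the degree
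\[
d_j=\ell\bigl(n_j-2+\epsilon_j\,q(\mathfrak e_j)\bigr).
\]
Here $n_j$ counts its nodes, marked points and ends at chords, and $\epsilon_j$ is $2$ for a doubled disc and $1$ for a sphere. These degrees are positive by stability. They add when a node is smoothed, and are unchanged by cutting. Let $\mathcal L$ be the real line bundle with these degrees. It is an $\ell$-th power $\mathcal L_0^{\ell}$, so its real part over $\partial\Sigma$ is oriented.

\begin{defn}[Frames]
A frame on $\Sigma$ is a holomorphic map $\psi:(\Sigma,\partial\Sigma)\to(\CP^N,\R^N)$, nonconstant on every component, taken modulo translations of $\R^N\subset\mathbb{RP}^N$. Let $B_\alpha$ be the space of framed marked domains of the same kind, number of inputs and total degree as $\alpha$. Put
\[
W_\psi=H^0(\Sigma,\partial\Sigma;\psi^*T\CP^N,\psi^*T\R^N)/\R^N.
\]
\end{defn}

The double of $\psi$ is a genus-zero stable map to $\CP^N$, so it is regular. Translations act freely and properly. Hence $B_\alpha$ is a smooth orbifold with corners, and $W$ is a smooth vector bundle over it. The fibre $W_\psi$ is the tangent space to the manifold of frames on the fixed surface $\Sigma$.

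Any frames on two pieces can be translated to agree at the node. Therefore \emph{each nodal face of $B_\alpha$ is a product $B'\times B''$, on which $W=W'\oplus W''$}. We call the spaces $B_\alpha$, and the factors of their corner strata, \emph{bases}. There are finitely many. Data on a base will be chosen once for all the types that use it.

\begin{lemma}\label{frames}
For large $N$ there is a continuous compatible choice of an $\Aut(u)$-invariant frame $\kappa(u)$, with degrees $d_j$, on the domain of every curve $u$.
\end{lemma}

\begin{proof}
Such a frame is a tuple $[g_0:\dots:g_N]$ of invariant real sections of $\mathcal L$ with no common zero and with $g_0>0$ on $\partial\Sigma$, modulo $g_i\mapsto g_i+c_ig_0$ for $i\geq1$. The oriented bundle $\mathcal L$ is unique up to positive scalars. We remove these by fixing a norm on the determinant of its space of real sections, and these spaces then form a vector bundle $S\to\M_\alpha$.

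The sections positive on $\partial\Sigma$ form a convex cone. It is nonempty, since it contains the sum of the squares of a real basis for $\mathcal L_0^{\ell/2}$. Positive sections on two pieces glue uniquely up to scale. So $g_0$ can be chosen compatibly, up to scale.

The remaining $g_i$ are sections of $S/\R g_0$, which splits along each face as the sum of the corresponding bundles for the pieces. Extend the sections already prescribed on $\partial\M_\alpha$. They have no common zero with $g_0$ for $u$ near $\partial\M_\alpha$.

For any other $u$ and any $z\in\Sigma$, take a real section of $\mathcal L_0$ that vanishes nowhere on the orbit of $z$. A power of the product of its $\Aut(u)$-translates is an invariant section of $\mathcal L$ that is nonzero at $z$. By compactness, finitely many further sections of $S/\R g_0$, supported away from $\partial\M_\alpha$, remove all common zeros. Set these new coordinates equal to zero for the types already treated.
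\end{proof}

\subsection{Construction of Global Kuranishi Charts}
For a framed domain, let $\mathcal Y_\psi$ be the space of smooth families of antilinear maps $T_z\Sigma\to T_xX$, indexed by $(z,x)\in\Sigma\times X$, that vanish for $z$ near the special points.

\begin{lemma}\label{reps}
Every irreducible representation of $\Aut(\psi)$ that occurs in $\mathcal Y_\psi$ occurs in $W_\psi$. Moreover, $W_\psi$ is faithful.
\end{lemma}

\begin{proof}
The disc components contribute trivial representations to both spaces. Let $\Sigma_j$ be a sphere, with a coordinate $z$ vanishing at the node that leads towards the discs. Its stabilizer acts on it through a cyclic group $C$ of rotations. The part of $\mathcal Y_\psi$ supported on the orbit of $\Sigma_j$ is induced from a representation of the stabilizer that factors through $C$.

Let $d_j$ be the degree of $\psi$ on $\Sigma_j$. Since $\psi$ is $C$-invariant, $|C|$ divides $d_j$. By the Euler sequence, the sections of $\psi^*T\CP^N$ on $\Sigma_j$ that vanish at $z=0$ form $N+1$ copies of $\operatorname{span}(z,\dots,z^{d_j})$. They therefore contain every character of $C$. Filtering by distance from the discs shows that the representation induced from these sections is a subquotient of $W_\psi$. Both claims follow.
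\end{proof}

Let $V=W\otimes\C^m$. We will choose complex-linear maps $\lambda:V_\psi\to\mathcal Y_\psi$, smooth over each base and vanishing near the special points of its universal curve. Write $\mathcal F(u)=(du-\chi X_H\,dt)^{0,1}$, with $\chi=0$ on bubbles. The \emph{thickening} $\T_\alpha$ is a small neighborhood of $\M_\alpha\cong\{(\kappa(u),u,0)\}$ in
\[
\{(\psi,u,v):\ \psi\in B_\alpha,\ v\in V_\psi,\ \mathcal F(u)=\lambda(v)(\cdot,u)\},
\]
where $u$ has the boundary and asymptotic conditions of $\alpha$. Let $\pi:\T_\alpha\to B_\alpha$ be the projection. If $\lambda$ is compatible, the faces of $\T_\alpha$ are as in Theorem \ref{charts}.

In terms of a $J$-linear connection, the linearization of $\mathcal F$ at $u\in\M_\alpha$ contains the torsion term $\operatorname{Tor}(\xi,du-\chi X_H\,dt)^{0,1}$, which decays at the ends. Multiplying this term by $1-\theta$ gives Fredholm operators $D_u^\theta$ for $\theta\in[0,1]$. The operator $D^1_u$ is complex-linear on the spheres. Call $(u,\theta)$ \emph{regular} if
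\[
(\xi,v)\longmapsto D_u^\theta\xi-\lambda(v)
\]
is onto even when $\xi$ is required to vanish at all marked points. Let $\mathcal K_u^\theta$ be the kernel of the unrestricted map. Call a map \emph{fibrewise $C^1$} if it is continuous and its first derivatives along the fibres of $\pi$ exist and are jointly continuous.

\begin{theorem}[Gluing]\label{gluing}
Regularity is an open condition. Over the regular set, the spaces $\mathcal K^\theta_u$ form a continuous vector bundle, smooth in $\theta$. If $(u,0)$ is regular, then near $u$ the thickening has an orbifold chart with group $\Aut(u)$ that is homeomorphic, over a chart $\widetilde B$ of $B_\alpha$, to an open subset of $\widetilde B\times\mathcal K_u^0$. In these charts, transition maps and evaluation maps are fibrewise $C^1$, and $\mathcal K^0$ is the vertical tangent space.
\end{theorem}

This is the standard gluing theorem for regular solutions, with the domain as a parameter. It asserts no differentiability in the gluing parameters. See \cite[Appendices B and C]{Pa} and \cite{Sw} for interior nodes and Floer breaking, \cite{FOOO3,HH} for boundary nodes, and \cite{Sch} for strips. The estimates for the different kinds of node are local to each gluing region.

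\begin{lemma}\label{obstruction}
For large $m$ there is a compatible $\lambda$ for which every $(u,\theta)$ is regular and every $\T_\alpha$ is effective.
\end{lemma}

\begin{proof}
Extend $\lambda$ from the faces of the base. A nodal curve is regular if its pieces are, because the nodes are marked points of the pieces. So regularity holds near $\partial\M_\alpha$.

Consider any other $u$, and put $\psi=\kappa(u)$. The restrictions of elements of $\mathcal Y_\psi$ to the graph of $u$ are dense in the target of $D^\theta_u$. Hence a finite-dimensional $\Aut(\psi)$-invariant subspace of $\mathcal Y_\psi$ spans the cokernels for all $\theta$. By Lemma \ref{reps}, this subspace is the image of an equivariant map from a sum of copies of $W_\psi$. Complexify the map, and extend it over the base with support away from the boundary.

By openness and compactness, finitely many such new summands give regularity everywhere. Set $\lambda=0$ on them over the bases already treated. Finally, add one more copy of $W\otimes\C$ on which $\lambda=0$. It is a faithful summand of every tangent space.
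\end{proof}

Put $\E=\pi^*(V\oplus W)$. Choose compatible metrics on $W$. They give an exponential map on the manifold of frames of each fixed $\Sigma$. On the closed set $\{v=0\}$ the map $u$ lies in $\M_\alpha$, and there we set
\[
\sigma(\psi,u,0)=\exp_\psi^{-1}\kappa(u)\in W_\psi.
\]
Extend $\sigma$ continuously and compatibly to $\T_\alpha$. The section $\s=(v,\sigma)$ is compatible and has zero set $\M_\alpha$.

\subsection{Smoothing}
The next lemma completes the proof of Theorem \ref{charts}. Its proof is Whitney's argument for smoothing a $C^1$ manifold \cite[Chapter 2]{Hi}, carried out along the fibres.

\begin{lemma}
The thickenings have compatible smooth structures, with fibrewise $C^1$ charts, in which $(\pi,\ev)$ is a smooth map and a submersion on every stratum.
\end{lemma}

\begin{proof}
By induction the faces have such structures. The fibre products among them are smooth because $\ev$ is a submersion. Call a fibrewise $C^1$ chart \emph{adapted} if it has the form $(\pi,\ev,y)$ with $y$ smooth on each face.

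Every point of $\M_\alpha$ lies in an adapted chart. Indeed, regularity makes $\ev$ a submersion along the fibres. Choose complementary functions $y$ on the stratum through the point. Extend them by \eqref{ext}, first to the faces and then to $\T_\alpha$, and apply the inverse function theorem along the fibres.

Cover $\M_\alpha$ by finitely many compact sets, each contained in an adapted chart. Suppose that the structure has been built on a neighborhood $O$ of a compact set $A$. Let $A'$ be a compact subset of an adapted chart $O'$.

On $O\cap O'$ we can approximate $y$, together with its fibre derivatives, by a smooth $y^\sharp$ that equals $y$ on the faces. To do so, subtract from $y$ a smooth extension of its boundary values. The remainder and its fibre derivatives vanish on the boundary, so cutting it off near $\partial B_\alpha$ changes it little. Then mollify.

Let $\beta$ be a smooth function with compact support in $O\cap O'$ that equals $1$ near $A\cap A'$. Then
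\[
\bigl(\pi,\ \ev,\ y+\beta(y^\sharp-y)\bigr)
\]
is again an adapted chart, since on each fibre it differs from the old one by a compactly supported $C^1$-small map. Near $A\cap A'$ it is smooth for the structure on $O$ and has invertible differential. After shrinking $O$ and $O'$ around $A$ and $A'$, it therefore extends that structure over $A\cup A'$.
\end{proof}

\section{Floer--Morse Trajectories}

Fix a Morse--Smale pair on $L$ that is Euclidean in Morse coordinates near the critical points.

\begin{theorem}[{\cite[Section 2]{We}}]\label{morse}
The compactified spaces of finite, half-infinite and infinite gradient trajectories are smooth manifolds with corners, with smooth evaluation maps. Their faces are the trajectories of length zero and the products given by breaking, and these identifications are associative.
\end{theorem}

A \emph{treed curve} is built from a curve as follows. Each input is joined either by a half-infinite trajectory to a critical point, called a \emph{leaf}, or by a finite trajectory to the root of a disc. The inputs of that disc are treated in the same way. If the first curve is a disc, its root is joined to a critical point, called the \emph{output}. A nonconstant infinite trajectory also counts as a treed disc.

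A \emph{cell} $\Gamma$ specifies the planar tree, the types at its vertices, its leaves and output, and a set of finite edges required to have length zero. It is a \emph{top cell} if that set is empty. Its chart $(U_\Gamma,\E,\s)$ is the fibre product over $L$ of the charts of its vertices and the trajectory spaces of its edges. We take $U_\Gamma$ to be a small neighborhood of the compact zero set.

By Theorem \ref{charts}, $U_\Gamma$ is a smooth effective orbifold with corners. It has five kinds of face:
\begin{enumerate}
\item[(F1)] an edge has length zero;
\item[(F2)] a vertex acquires a boundary node on $L$;
\item[(F3)] a neck is short;
\item[(F4)] a trajectory breaks at a critical point;
\item[(F5)] a curve breaks at a chord.
\end{enumerate}
Each of the first three is the chart of another cell. Each of the last two is the product of the charts of two cells, where (F4) includes the choice of the leaf at which they are joined.

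Fix $\eta,E>0$, and define the \emph{size} of $\Gamma$ to be $\omega(\Gamma)+\eta\cdot\#\{\text{leaves}\}$. By Gromov compactness, only finitely many nonempty cells have size at most $E$. We work with these cells and with the factors of their corner strata. The goal of this section is the following.

\begin{theorem}\label{perturb}
There are compatible small perturbations of the sections $\s$ with the following properties. The perturbed zero set in $U_\Gamma$ is compact. Its isotropy-free part $Y_\Gamma$ is a manifold with corners of the expected dimension, whose faces are the corresponding $Y_{\Gamma'}$ or $Y_{\Gamma'}\times Y_{\Gamma''}$. The closure of $Y_\Gamma$ is obtained by adding submanifolds of dimension at least two less.
\end{theorem}

\subsection{Perturbations}
The \emph{moving part} of a representation is the sum of its nontrivial irreducible summands. Consider a vector bundle $\E$ over an effective orbifold $U$. A \emph{normal complex structure} consists of invariant complex structures on the moving parts of $TU$ and $\E$ along the fixed locus of each isotropy subgroup, compatible with passing to subgroups. Given one, Bai and Xu define FOP transverse sections relative to an auxiliary straightening. By an \emph{FOP section} we mean such a section together with its straightening.

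\begin{theorem}[{\cite[Theorem 1.1]{BX1}, \cite[Section 2]{BX2}}]\label{FOP}
\leavevmode
\begin{enumerate}
\item Being an FOP section is a local condition and is preserved by products. On a manifold it means ordinary transversality.
\item Suppose an FOP section is given near a closed set and is $C^0$-close to a continuous section $\s$. After shrinking the neighborhood, it extends to an FOP section that is $C^0$-close to $\s$ on any given compact set.
\item The isotropy-free zeros of an FOP section form a manifold of dimension $\dim U-\operatorname{rank}\E$. Its closure is obtained by adding submanifolds of dimension at least two less.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{perturb}]
\textbf{Step 1: collars.} We choose collars for $(U_\Gamma,\E)$ that are associative and restrict on each face to the product of the collars of its factors (compare \cite{Qi}). A collar along a stratum of codimension $j$ is a germ of a diffeomorphism from $U_\Gamma$ to $(\text{stratum})\times[0,1)^j$. Take the strata in order of decreasing codimension. The map is then already prescribed, consistently, on the faces and near the deeper strata. Extend it smoothly, with positive normal derivative when $j=1$. The extension is a collar by the inverse function theorem. The same argument applies to $\E$.

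\textbf{Step 2: normal complex structures.} Isotropy groups fix the disc components. So a moving element of $W$ vanishes on the discs, and a moving element of $TB_\alpha$ only deforms the spheres and smooths interior nodes. These moving parts are therefore complex vector spaces.

The moving part of $\mathcal K^1$ is also complex. Indeed, $V$ is complex, a moving pair $(\xi,v)$ has $\xi=0$ and $\lambda(v)=0$ on the discs, and the equation is complex-linear on the spheres. Transport this structure to $\mathcal K^0$ by a connection in the $\theta$-direction that preserves evaluation at the marked points. Such connections form an affine space and pass to fibre products, so they can be chosen compatibly.

Along the zero set, the moving part of $TU_\Gamma$ is an extension of the moving parts of the bundles $TB_\alpha$ by those of the bundles $\mathcal K^0$. Consider the invariant endomorphisms of a tangent space that preserve this extension and induce the given complex structures on its two terms. They form affine spaces that vary lower semicontinuously. By Michael's selection theorem \cite{Mi}, we can choose such an endomorphism continuously and compatibly along the zero set, and likewise one of $\E$.

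Inductively approximate these by smooth endomorphisms near the zero set that are pulled back from the faces on the collars. On moving parts their eigenvalues are close to $\pm i$. Acting by $i$ on the generalized eigenspaces with eigenvalue in the upper half-plane, and by $-i$ on the others, gives the required structures.

\textbf{Step 3: sections.} On the collar of each face of $U_\Gamma$, pull back the product of the FOP sections already chosen. These agree on overlaps, because the earlier sections are themselves pulled back on their collars. By Theorem \ref{FOP}(1) they form an FOP section near $\partial U_\Gamma$, which is close to $\s$ on a thin collar. Extend it by Theorem \ref{FOP}(2).

There are finitely many cells. So all the perturbations can be taken small enough that their zeros stay in compact neighborhoods on which the faces are products. Theorem \ref{FOP}(3) gives the remaining claims.
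\end{proof}

\subsection{Orientations}
The bundles $V$ and $W$ cancel from the virtual tangent bundle, leaving the usual index and domain parameters. The relative spin structure therefore orients the $Y_\Gamma$ in the usual way; see \cite[Chapter 8]{FOOO1} and, for treed discs, \cite{CW}.

Call a cell \emph{odd} if all its leaves have odd index. A leaf of odd index changes the dimension by an even number, and Maslov indices are even. For the faces of an odd top cell, the usual sign rules thus reduce to the following.
\begin{enumerate}
\item[(O1)] The faces (F1) and (F2) induce opposite orientations on the same cell.
\item[(O2)] At (F4), when a rigid treed disc breaks off, the sign comparing the boundary and product orientations depends only on the other factor and its chosen leaf.
\item[(O3)] At (F5) on a neck, that sign depends only on the chord.
\end{enumerate}

\subsection{Bounding Cochains}\label{sec:MC}
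Write $\#Y$ for the signed count of the zero-dimensional part of $Y$. The numbers $\#Y_\Gamma$, for top cells of treed discs, are the structure constants of the Fukaya algebra up to size $E$.

Let $\F[T^\R]$ be the integral domain of finite sums $\sum a_iT^{\lambda_i}$ with real exponents. Let $b=\sum b_xx$ be a combination of critical points of odd index, with coefficients $b_x\in\F[T^\R]$ whose exponents are at least $\eta$. Give an odd cell the weight
\[
w(\Gamma)=T^{\omega(\Gamma)}\prod_{\text{leaves }x}b_x .
\]
Every exponent in $w(\Gamma)$ is at least the size of $\Gamma$. For a critical point $z$, put
\[
\mathfrak m(b)_z=\sum_\Gamma\#Y_\Gamma\,w(\Gamma),
\]
summed over the odd top cells of treed discs with output $z$ and size at most $E$. Up to exponents greater than $E$, this is the coefficient of $z$ in $\sum_k\mathfrak m_k(b,\dots,b)$, with the grading variable of the Novikov ring set to $1$.

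We use the hypothesis only in the following truncated form, read as in Remark \ref{caveat}.

\begin{defn}[Unobstructed over $\F$]
$L$ is unobstructed over $\F$ if there is an $\eta>0$ with the following property. For every $E$, and the choices made above, there is a $b$ as above such that every exponent of every $\mathfrak m(b)_z$ is greater than $E$.
\end{defn}

The same definition applies over $\Z$. Since the counts are integers, unobstructedness over $\Z$ implies it over every field.

\section{Lagrangian Intersection Bounds}

\subsection{Bounds over Fields}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E=2c_H$, and let $b$ be given by the hypothesis. By \eqref{area}, every treed cap or neck has area at least $-E$. Write $\equiv$ for equality up to positive powers of $T$.

Choose two families of smooth singular $\F$-cycles $a_i$ and $a_j'$ in $X$, each Poincar\'e dual to a homogeneous basis $x_i$ of $H^*(X;\F)$. Move the two families by generic diffeomorphisms. Then their simplices, the faces of these, and their products are transverse to interior evaluation on every stratum of every perturbed zero set. Write $Y_\Gamma(a_i)$, $Y_\Gamma(a'_j)$ and $Y_\Gamma(a_i,a_j')$ for the fibre products, taken for left caps, right caps and necks respectively. By Theorem \ref{perturb}, their parts of dimension at most one are compact and miss the corners of codimension two.

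For each chord $\gamma$, define
\[
P_-(i,\gamma)=\sum_\Gamma\#Y_\Gamma(a_i)\,w(\Gamma),\qquad
P_+(\gamma,j)=\sum_\Gamma\#Y_\Gamma(a'_j)\,w(\Gamma).
\]
The sums run over the odd top cells of left caps, respectively right caps, with limit $\gamma$ and size at most $E$.

Now let $\Gamma$ run over the odd top cells of necks of size at most $0$. Count the boundary points of the one-dimensional part of $Y_\Gamma(a_i,a_j')$, multiply by $w(\Gamma)$, and sum. The total is zero. We list the contributions.

\emph{Faces of simplices.} These cancel because $a_i$ and $a_j'$ are cycles.

\emph{Faces (F1) and (F2).} A cell with exactly one edge of length zero occurs once as each kind of face, with the same perturbation and weight. The two occurrences cancel by (O1).

\emph{Faces (F4).} A point here consists of a rigid constrained treed neck with a chosen leaf $z$, and a rigid treed disc with output $z$. The neck has area at least $-E$, so the disc has size at most $E$. Fix the neck and the leaf. Allowing all treed discs of size at most $E$ adds only positive powers of $T$. By (O2), the sum then becomes $\mathfrak m(b)_z$ times a factor whose exponents are at least $-E$. So this contribution is $\equiv0$.

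\emph{Faces (F5).} A point here is a pair of rigid constrained caps with a common chord, whose sizes add up to at most $0$. Each therefore has size at most $E$, and the pairs of positive total size contribute only positive powers of $T$. By (O3), this contribution is
\[
\equiv\sum_\gamma\pm P_-(i,\gamma)P_+(\gamma,j).
\]
The sign depends only on $\gamma$, since $\gamma$ determines the parities of $\dim a_i$ and $\dim a_j'$ in any nonzero term.

\emph{Faces (F3).} A short neck is holomorphic, so its area is nonnegative. Size at most $0$ then forces area zero and no leaves. Only constant maps remain, so the moduli space is $L$ and has no isotropy. The operator $D^0_u$ is onto at a constant map, and $\sigma$ is a coordinate on the space of frames. Hence $\s$ is topologically transverse, and $Y_\Gamma$ is homologous in $U_\Gamma$ to $\pm[L]$. On $L$, both evaluation maps equal $\iota$. This contribution is $\pm Q(x_i,x_j)$, with a sign depending only on the degree of $x_i$.

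Absorbing the signs into $P_-$, we obtain the matrix identity
\begin{equation}\label{key}
P_-P_+\equiv\bigl(Q(x_i,x_j)\bigr)_{i,j}.
\end{equation}
Let $k$ be the rank of $Q$, and choose a nonzero $k\times k$ minor on the right. By \eqref{key}, the same minor of $P_-P_+$ has nonzero constant term. So $P_-P_+$ has rank at least $k$ over the fraction field of $\F[T^\R]$. But the columns of $P_-$ are indexed by $L\cap\phi(L)$.
\end{proof}

\subsection{Integral Bounds}

\begin{proof}[Proof of Corollary \ref{cor}]
The image of $\iota^*$ has codimension $B_p$ in $H^*(L;\F_p)$. The Poincar\'e pairing of $L$ is nondegenerate, so its restriction to this image has rank at least $A_p-2B_p$. That rank is the rank of $Q$, and (1) follows from Theorem \ref{main}.

For (2), split injectivity and the universal coefficient theorem give $B_p=0$ for every $p$. Choose $p$ dividing the smallest invariant factor of the torsion subgroup of $H_*(L;\Z)$, or any $p$ if there is no torsion. Each of the $t_L$ invariant factors then contributes two dimensions to $H_*(L;\F_p)$. Thus $A_p=\operatorname{rank}H_*(L;\Z)+2t_L$, and (1) applies.
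\end{proof}

\end{document}
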